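# Optimal tail bounds for the least non-zero singular value of a shifted random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $N\times N$ random matrix with independent entries of variance $1/N$. We bound the probability that, for some eigenvalue $z_n$ in a microscopic bulk disc, the second smallest singular value of $A-z_n$ is at most $\varepsilon/N$. The bound is $C\varepsilon^6$ for complex matrices and for real matrices away from the real axis, and $C\varepsilon^3$ for real matrices at the real axis. It holds for all $\varepsilon>0$, up to a superpolynomially small additive error, and needs no density. The exponents $6$ (complex) and $3$ (real) are optimal. The bound follows from an estimate for the $k$-th smallest singular value of $A-z$, minimised over all $z$ in a disc.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $\beta=\dim_{\mathbb R}\mathbb F$. Throughout, $A=X/\sqrt N$, where $X=(x_{ij})$ is $N\times N$ with independent entries in $\mathbb F$ satisfying
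$$
\mathbb Ex_{ij}=0,\qquad \mathbb E\big(\operatorname{Re}(tx_{ij})\big)^2\ge b|t|^2\ \ (t\in\mathbb F),\qquad \mathbb E|x_{ij}|^m\le B_m\ \ (m\in\mathbb N) \tag{H}
$$
for fixed constants $b>0$ and $B_m$. The entries may be discrete, and their laws and variances may differ. We call $A$ a *Wigner matrix* if, in addition, the $x_{ij}$ are real with variance $1$, or have independent real and imaginary parts of variance $1/2$.

Write $\sigma_1\le\sigma_2\le\cdots$ for singular values and $z_1,\dots,z_N$ for the eigenvalues of $A$. Let $\mathcal N(z_0,r)=\#\{n:|z_n-z_0|\le r\}$. For fixed $|z_0|<1$ and $\rho>0$, put
$$
P_N(\varepsilon)=\mathbb P\Big(\min_{|z_n-z_0|\le\rho/\sqrt N}\sigma_2(A-z_n)\le\frac\varepsilon N\Big).
$$
Bounds on $P_N$ are a basic input to universality theorems for non-Hermitian eigenvectors [O1, O2, DYYY].

### 1.1 Previous results

For Wigner matrices, Osman [O1, Theorem 2.1] proved that for every $\xi>0$,
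$$
P_N(N^{-a})\le C\big(N^{-a}+N^{-1/3+\xi+36a}\big),\qquad 0<a<1/84. \tag{1.1}
$$
The right side is never smaller in order than $N^{-1/111}$. To my knowledge, this is the best bulk bound stated in the literature for general entries. Dubova, Yang, Yau and Yin [DYYY] independently proved a version for complex matrices.

For matrices with a Gaussian component, [O1] gives $P_N(\varepsilon)\le C\varepsilon^2+CN^{-M}$ for every $M$, with an extra logarithm for real eigenvalues. It remarks that extending this to general matrices by the same method seems difficult. At the spectral edge, [O2] bounds the analogous probability with threshold $N^{-3/4-a}$ by $N^{-a+o(1)}$, for $a<1/24$.

Sharp exponents are known for a *fixed* shift. Nguyen [Ng] proved $\mathbb P(\sigma_k(A)\le\varepsilon/N)\le C\varepsilon^{k^2}+e^{-cN}$ for real i.i.d. subgaussian entries. Erdős and Ji [EJ] obtained $N^{o(1)}\varepsilon^{\beta k^2}$ for $A-z$ when the entries have bounded density. A union bound over a net of mesh $\varepsilon/N$ in $z$ loses a power of $N$. Uniform estimates with polynomial losses, and structure theorems for eigenvectors, appear in Ge [Ge] and Luh–O'Rourke [LO].

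### 1.2 New results

**Theorem 1.** Assume (H), and fix $k\ge2$ and $K\ge1$. There are $C,c>0$, depending only on $k,K,b,(B_m)$, such that for all $N\ge k$, $|z_0|\le K$, $0<r\le K$ and $\varepsilon>0$,
$$
\mathbb P\Big(\|A\|\le K,\ \min_{|z-z_0|\le r}\sigma_k(A-z)\le\frac\varepsilon N\Big)\le C\varepsilon^{p}\big(1+\mathbb E\,\mathcal N(z_0,4r)\big)+Ce^{-cN},
$$
where

- **(a)** $p=2k^2-2$ if $\mathbb F=\mathbb C$;
- **(b)** $p=k^2-1$ if $\mathbb F=\mathbb R$;
- **(c)** $p=2k^2-2$ if $\mathbb F=\mathbb R$ and $|\operatorname{Im}z_0|\ge2r+1/K$.

The minimum is over all complex $z$ in the disc, not only over eigenvalues.

**Corollary 2.** Fix $M>0$.

(i) Let $A$ be a Wigner matrix, and fix $|z_0|<1$ and $\rho>0$. For all $\varepsilon>0$,
$$
P_N(\varepsilon)\le C\varepsilon^p+CN^{-M},\qquad p=\begin{cases}3&\text{if $A$ and $z_0$ are both real,}\\6&\text{otherwise.}\end{cases}
$$
In particular, $P_N(N^{-a})\le CN^{-pa}$ for every fixed $a>0$.

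(ii) If (H) holds with $\mathbb F=\mathbb C$, then for all $t>0$,
$$
\mathbb P\Big(\min_{z\in\mathbb C}\sigma_2(A-z)\le tN^{-7/6}\Big)\le Ct^6+CN^{-M}.
$$

For uniformly subgaussian entries, $N^{-M}$ can be replaced by $e^{-cN}$.

*Proof.* For a large constant $K_0$ we have $\mathbb P(\|A\|>K_0)\le CN^{-M}$. This standard bound follows by truncating the $x_{ij}$ at $N^{1/4}$ and applying Latała's estimate [La] and Talagrand's concentration inequality. For subgaussian entries the probability is at most $e^{-N}$.

For (i), take $k=2$, $r=\rho/\sqrt N$ and $K$ large. We have $\mathbb E\,\mathcal N(z_0,4\rho/\sqrt N)=O(1)$, because $\mathbb E\sum_n\theta(\sqrt N(z_n-z_0))$ has a finite limit for every $\theta\in C_c^\infty(\mathbb C)$. This is bulk universality of the one-point function [MO, O3, DY]. For Wigner matrices as defined here, it is [O1, Theorem 2.3] with a test function depending only on the eigenvalue.

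For (ii), we may assume $t\le1$. Take $z_0=0$, $r=K=K_0+1$ and $\varepsilon=tN^{-1/6}$, and use $\mathcal N\le N$. ∎

Thus the exponent $1$ in (1.1) becomes $6$ or $3$, and both the second term and the restriction on $a$ disappear. This also improves the bound known for matrices with a Gaussian component. The exponents in (a) and (b) cannot be increased.

**Theorem 3.** Let $A$ be a real or complex Ginibre matrix. Fix $k\ge2$ and $\rho,\delta>0$. There is $c>0$ such that, for all large $N$ and all $0<\varepsilon\le1$, the number $\mathcal M$ of eigenvalues $z_n\in\mathbb F$ with $|z_n|\le\rho/\sqrt N$ and $\sigma_k(A-z_n)\le\varepsilon/N$ satisfies
$$
\mathbb E\mathcal M\ge c\,\varepsilon^{\beta(k^2-1)},\qquad \mathbb P(\mathcal M\ge1)\ge c\,\varepsilon^{\beta(k^2-1)+\delta}.
$$

We do not prove a lower bound in case (c). Theorem 1 also holds at the spectral edge, but we do not claim sharpness there.

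### 1.3 Method

We delete $k$ rows of $A-z$, following Rudelson–Vershynin [RV] and Nguyen [Ng]. The kernel of the remaining rows traces a holomorphic curve in a Grassmannian. The new step is to measure the set of bad shifts $z$ by the area of this curve, instead of by Euclidean area.

One bad point forces a bad region of area at least $c\varepsilon^2$. In the complex case each point is bad with probability $O(\varepsilon^{2k^2})$. The total area is controlled by the expected number of eigenvalues, in the spirit of Edelman–Kostlan [EK]. Together these facts give the exponent $2k^2-2$. For real matrices we also bound the area of the part of the curve that is nearly real. That bound is a variant of the estimates for analytic sets near real subspaces in Berndtsson [Be].

The proof of Theorem 1 uses no local law or comparison argument. It relies on two classical inequalities.

- **Lelong's inequality** [Ch, §15]. A closed complex curve in an open ball of radius $\varepsilon$ in $\mathbb C^n$ that passes through the centre has area at least $\pi\varepsilon^2$.
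- **The Remez inequality** [BG]. If $q\ne0$ is a polynomial of degree at most $k$ on $\mathbb R^n$ and $\mathcal B$ is a ball, then $\operatorname{vol}\{x\in\mathcal B:|q(x)|\le t\max_{\mathcal B}|q|\}\le C_nt^{1/k}\operatorname{vol}\mathcal B$.

**Notation.** We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|$ for the operator norm. Real and imaginary parts are taken entrywise. A single set subscript selects rows or coordinates, and $\mathbb F^I$ is the space of vectors supported on $I$. Always $I\subset[N]$ has $k$ elements and $J=[N]\setminus I$. We assume that $N$ is large, since bounded $N$ is absorbed by the term $Ce^{-cN}$.

## 2. Kernel vectors have no arithmetic structure

This section adapts the compressibility argument of [RV] and the lattice-counting idea of Livshyts–Tikhomirov–Vershynin [LTV]. We need versions that hold for all $z$ simultaneously, so we give full proofs.

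Let $x'_{ij}$ be an independent copy of $x_{ij}$. For $t\in\mathbb F$ and $u\in\mathbb F^N$, set
$$
\psi_{ij}(t)=1-\big|\mathbb Ee^{\mathrm i\operatorname{Re}(tx_{ij})}\big|^2=\tfrac12\mathbb E\big|1-e^{\mathrm i\operatorname{Re}(t(x_{ij}-x'_{ij}))}\big|^2,\qquad S_i(u)=\sum_j\psi_{ij}(u_j).
$$
By Minkowski's inequality, $\sqrt{\psi_{ij}}$ is subadditive, and it is clearly even. By (H) and Taylor expansion, $\psi_{ij}(t)\le C|t|^2$ for all $t$, and
$$
\psi_{ij}(t)\ge b|t|^2/2\qquad(|t|\le c_0) \tag{2.1}
$$
for some $c_0>0$. It follows that
$$
\big|\sqrt{S_i(u)}-\sqrt{S_i(u')}\big|\le C|u-u'|,\qquad \big|\mathbb Ee^{\mathrm i\operatorname{Re}(X_iu)}\big|\le e^{-S_i(u)/2}. \tag{2.2}
$$

Call $u$ *$\nu$-spread* if at least $\nu N$ of its coordinates satisfy $|u_j|\ge\nu|u|/\sqrt N$. Put $h_z(A)=(A-\bar z)(A-z)$. This matrix is real when $A$ is real.

**Lemma 4.** There is $\nu>0$ such that the following holds on $\{\|A\|\le K\}$, outside an event of probability $Ce^{-cN}$. For all $I$ and all $|z|\le5K$, every $u\in\mathbb F^N$ with
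$$
\operatorname{dist}\big(h_z(A)u,\ \mathbb F^I+A\mathbb F^I\big)\le\nu|u|
$$
is $\nu$-spread. The same holds with $A^*$ in place of $A$.

*Proof.* Fix a unit vector $w\in\mathbb F^N$, a set $\Gamma$ of at least $N/2$ rows, and a subspace $H\subset\mathbb F^\Gamma$ of dimension at most $k+2$. Each $X_iw$ has variance at least $b$ and bounded fourth moment. The Paley–Zygmund inequality for its symmetrisation gives $\sup_y\mathbb P(|X_iw-y|\le c)\le1-c$. By Chernoff's bound, $\sup_y\mathbb P(|A_\Gamma w-y|\le2c')\le e^{-c'N}$ for some $c'\in(0,1)$. A union bound over a $c'$-net of the ball of radius $K+1$ in $H$ gives
$$
\mathbb P\big(\operatorname{dist}(A_\Gamma w,H)\le c',\ |A_\Gamma w|\le K\big)\le Ce^{-c'N}. \tag{2.3}
$$

Now fix $I\subset\Sigma\subset[N]$ with $|\Sigma|\le\nu N+k\le N/2$, and a unit vector $u$ supported on $\Sigma$. Let $\Gamma=\Sigma^c$ and $w=A_\Gamma u$. By (2.3) with $H=0$, we may assume $|w|\ge c'$. Condition on the columns in $\Sigma$. We have
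$$
(h_z(A)u)_\Gamma=A_{\Gamma\Gamma}w+A_{\Gamma\Sigma}(Au)_\Sigma-2(\operatorname{Re}z)w.
$$
Let $H$ be spanned by $w$, by $A_{\Gamma\Sigma}(Au)_\Sigma$, and by the columns of $A_{\Gamma I}$. Both $w$ and $H$ are independent of $A_{\Gamma\Gamma}$. By (2.3), outside an event of probability $Ce^{-c'N}$,
$$
\operatorname{dist}\big(h_z(A)u,\mathbb F^I+A\mathbb F^I\big)\ge\operatorname{dist}(A_{\Gamma\Gamma}w,H)\ge c'^2\quad\text{for all }z.
$$

Take a union bound over $I$, $\Sigma$, and $u$ in a $\nu$-net of the unit sphere of $\mathbb F^\Sigma$. There are at most $C_\nu N^ke^{C\nu\log(1/\nu)N}$ choices, which is admissible for small $\nu$. Every unit vector that is not $\nu$-spread lies within $3\nu$ of a net point. Since $\|h_z(A)\|\le36K^2$, the distance in the statement is then at least $c'^2-108K^2\nu>\nu$, for small $\nu$. Finally, $X^*$ also satisfies (H). ∎

Define the $\mathbb F$-linear space
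$$
L_I(z)=\begin{cases}\ker(A-z)_J,&\mathbb F=\mathbb C,\\ \{\operatorname{Re}v:\ v\in\mathbb C^N,\ (A-z)_Jv=0\},&\mathbb F=\mathbb R.\end{cases}
$$
For $\gamma>0$, let $\mathcal G_I$ be the event that $\|A_J\|\le K$ and that, for all $|z|\le5K$, every $u\in L_I(z)$ is $\nu$-spread and satisfies
$$
\min_iS_i(u)\ge\gamma\min(|u|^2,N)\qquad\text{if }|u|\le e^{\gamma N}. \tag{2.4}
$$
This event depends only on $X_J$.

**Proposition 5.** For some $\gamma>0$ and all $I$, we have $\mathbb P(\|A\|\le K,\ \mathcal G_I^c)\le Ce^{-cN}$.

*Proof.* Work on the event of Lemma 4. If $(A-z)v\in\mathbb C^I$, then $h_z(A)v\in\mathbb C^I+A\mathbb C^I$. Taking real parts if necessary, every $u\in L_I(z)$ is $\nu$-spread. In particular $|u_J|\ge c|u|$.

At least $\nu N/2$ coordinates of such a $u$ have modulus between $\nu|u|/\sqrt N$ and $|u|\sqrt{2/(\nu N)}$. By (2.1), there are $c_1,c_2>0$ such that
$$
\min_iS_i(u)\ge c_2|u|^2\qquad\text{if }|u|\le c_1\sqrt N. \tag{2.5}
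$$

Let $\alpha\in(0,1)$ be a small parameter, to be chosen last. The constants $C$ and $c_j$ below do not depend on it. Put $\delta=c_3\alpha$, with $c_3\le\min(1,c_1)$ small, and $\gamma=\min(c_2,\delta^2/20)$. It suffices to exclude vectors $u\in L_I(z)$ with
$$
c_1\sqrt N\le|u|\le e^{\gamma N},\qquad\min_iS_i(u)\le\alpha^2N. \tag{2.6}
$$

*Step 1: discretisation.* Suppose that such a $u$ exists. In the complex case let $L'=\mathbb Cu$. In the real case write $u=\operatorname{Re}v$ with $(A-z)_Jv=0$, and let $L'=\operatorname{span}_{\mathbb R}(\operatorname{Re}v,\operatorname{Im}v)$. Then $L'\subset L_I(z)$, and its dimension $d$ over $\mathbb F$ satisfies $m:=\beta d\le2$.

Replace $u$ by a shortest vector of $L'$ satisfying (2.6). Let $U\in\mathbb F^{N\times d}$ have orthogonal columns of length $|u|$ spanning $L'$, with $Ue_1=u$. Then $A_JU=U_J\Lambda$ for some $\Lambda\in\mathbb F^{d\times d}$. Since vectors of $L'$ are spread, $|\Lambda|\le C$.

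Choose $\lambda\in\{2^jc_1:j\ge0\}$ with $\lambda\sqrt N\le|u|<2\lambda\sqrt N$. By minimality and (2.5),
$$
S_i(U\theta)\ge N\min(c_2\lambda^2|\theta|^2,\alpha^2)\qquad\text{for all $i$ and }|\theta|<1.
$$
Round the real coordinates of $U$ to $\delta\mathbb Z$, and those of $\Lambda$ to $(\delta/\lambda)\mathbb Z$. The results $U',\Lambda'$ satisfy $|U'-U|\le\delta\sqrt N$ and $|\Lambda'-\Lambda|\le\delta/\lambda$. If $c_3$ is small enough, then by (2.2):

1. $|U'|\le4\lambda\sqrt N$ and $\min_iS_i(U'e_1)\le4\alpha^2N$;
2. $S_i(U'\theta)\ge\frac N4\min(c_2\lambda^2|\theta|^2,\alpha^2)$ for all $i$ and $|\theta|<1$;
3. $|A_JU'-U'_J\Lambda'|\le C\delta\sqrt N$.

Conditions 1 and 2 are deterministic. There are at most $(C\lambda/\delta)^4$ choices of $\Lambda'$.

*Step 2: counting.* Partition $\mathbb F$ into cubes of side $c_0/2$. In a given cube, let $t_*$ minimise $\psi_{ij}$ among the points of $\delta\mathbb Z^\beta$. By subadditivity and (2.1), every lattice point $t$ in that cube satisfies
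$$
\psi_{ij}(t)\ge\psi_{ij}(t-t_*)/4\ge b|t-t_*|^2/8.
$$
Summing within each cube, and then over cubes, gives
$$
\sum_{t\in\delta\mathbb Z^\beta}e^{-|t|^2/\lambda^2-\psi_{ij}(t)/\alpha^2}\le C(\alpha\lambda/\delta)^\beta.
$$
Without the $\psi_{ij}$ term, the sum is at most $C(\lambda/\delta)^\beta$. Hence the number of $U'$ satisfying condition 1 is at most
$$
e^{20N}\sum_i\sum_{U'}e^{-|U'|^2/\lambda^2-S_i(U'e_1)/\alpha^2}\le(C\alpha)^N(\lambda/\delta)^{mN}.
$$

*Step 3: probability.* Fix $\Lambda'$, and fix $U'$ satisfying condition 2. Let $\theta\in\mathbb F^d$ have independent real Gaussian coordinates of variance $1/(\delta^2N)$. For any row vector $y$, Fourier transformation and (2.2) give
$$
\mathbb E\exp\Big(-\frac{|X_iU'-y|^2}{2\delta^2N}\Big)\le\mathbb E_\theta e^{-S_i(U'\theta)/2}\le C(\delta/\lambda)^m+e^{-\alpha^2N/8}+2e^{-\delta^2N/2}.
$$
Since $\lambda\le e^{\delta^2N/20}$, this is at most $C(\delta/\lambda)^m$ for $N\ge N_0(\alpha)$. By independence of the rows and Markov's inequality, condition 3 has probability at most $C^N(\delta/\lambda)^{m(N-k)}$.

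For each of the $O(N)$ choices of $(\lambda,d)$, the union bound is therefore
$$
(C\alpha)^N(\lambda/\delta)^{2k+4}\le\delta^{-2k-4}\big(Ce^{2k+4}\alpha\big)^N.
$$
Choosing $\alpha$ small finishes the proof. ∎

## 3. Small-ball estimates

In Sections 3 and 4 we fix $I$ and a realisation of $X_J$ in $\mathcal G_I$. The symbols $\mathbb P_I$ and $\mathbb E_I$ refer to the rows $X_I$. Put
$$
\varepsilon_0=e^{-\gamma N/(8k^2)},\qquad Y=(X_I,\,-1_k)\in\mathbb F^{k\times(N+k)}.
$$
A *weight* is a product of $O_k(1)$ factors of the form $1+|X_IB|$. Here each $B$ is a complex matrix or vector with $|B|\le1$ that does not depend on $X_I$.

**Lemma 6.** Let $|z|\le5K$, and let $T\in\mathbb F^{N\times d}$ have orthonormal columns in $L_I(z)$, where $\beta d\le2k$. Put $n=\beta kd$. For every weight $\omega$, every $W\in\mathbb F^{k\times d}$ and every $t\ge\varepsilon_0$,
$$
\mathbb E_I\omega\le C,\qquad\mathbb E_I\big[\omega\,\mathbf 1(|X_IT-W|\le t)\big]\le Ct^n.
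$$

*Proof.* The quantity $|X_IB|^2$ is a combination of terms $|X_Ia|^2$ with $|a|=1$, whose coefficients are non-negative and sum to at most one. By the AM–GM and Jensen inequalities, we may therefore replace $\omega$ by $\ell^m$. Here $m\ge0$ is even and bounded, and $\ell=\operatorname{Re}(X_{i_0}a)$ with $i_0\in I$ and $|a|\le1$.

For vectors $u^i\in\mathbb F^N$ ($i\in I$), put $S=\sum_{i\in I}S_i(u^i)$. We claim that
$$
\Big|\mathbb E_I\,\ell^m\exp\Big(\mathrm i\sum_{i\in I}\operatorname{Re}(X_iu^i)\Big)\Big|\le C(1+S)^{m/2}e^{-S/2}\le Ce^{-S/4}. \tag{3.1}
$$
Write $\ell=\sum_j\ell_j$ with $\ell_j=\operatorname{Re}(x_{i_0j}a_j)$. Expand $\ell^m$ and group the terms by the pattern of equal indices. Each expectation factorises over the entries, and the factors are bounded as follows.

- The entries that do not occur in the monomial contribute at most $e^{-(S-m)/2}$ in total.
- An index $j$ occurring $l\ge2$ times contributes at most $C|a_j|^l$. The sum of this over $j$ is at most $C$.
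- An index $j$ occurring once contributes the covariance of the centred variable $\ell_j$ with a phase of variance $\psi_{i_0j}(u^{i_0}_j)$. This is at most $C|a_j|\psi_{i_0j}(u_j^{i_0})^{1/2}$, whose sum over $j$ is at most $C\sqrt S$.

This proves (3.1). The case $u^i=0$ gives $\mathbb E_I\omega\le C$.

Let $\Theta\in\mathbb F^{d\times k}$ have independent real Gaussian coordinates of variance $t^{-2}$. Then
$$
\mathbf 1(|X_IT-W|\le t)\le e^{1/2}\,\mathbb E_\Theta\,e^{\mathrm i\operatorname{Re}\operatorname{tr}((X_IT-W)\Theta)}.
$$
Apply (3.1) to the columns of $T\Theta$. By (2.4), $S\ge\gamma\min(|\Theta|^2,N)$ whenever $|\Theta|\le e^{\gamma N}$. So the expectation in the lemma is at most
$$
C\big(t^n+e^{-\gamma N/4}+t^{-2}e^{-2\gamma N}\big).
$$
This is at most $Ct^n$, because $t\ge\varepsilon_0$ and $n\le2k^2$. ∎

**Lemma 7.** Let $|z|\le5K$, and let $q_1,\dots,q_d\in L_I(z)\oplus\mathbb F^k$ be orthonormal, where $\beta d\le2k$. For every weight $\omega$ and all $t_j\ge\varepsilon_0$,
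$$
\mathbb E_I\big[\omega\,\mathbf 1(|Yq_j|\le t_j\text{ for all }j)\big]\le C\prod_j\min(1,t_j)^{\beta k}.
$$

*Proof.* Discard the indices with $t_j>1/(4k)$. If none remain, use $\mathbb E_I\omega\le C$. Otherwise, let $d$ now denote the number of remaining vectors, let $Q=\binom{Q_1}{Q_2}$ be the matrix with these columns, and put $n=\beta kd$. On the event in question, $YQ=X_IQ_1-Q_2$ has norm at most $1/2$.

Let $s=|Q_1\theta|$ be the least singular value of $Q_1$, where $|\theta|=1$. On the event,
$$
1\le|Q_1\theta|+|Q_2\theta|\le s+|X_IQ_1\theta|+\tfrac12.
$$
So the event is empty if $s=0$. Otherwise $1\le2s\omega'$ on it, where $\omega'=1+|X_IQ_1\theta|/s$ is a weight.

The allowed values of $YQ$ are covered by $C\prod_j(t_j/\varepsilon_0)^{\beta k}$ balls of radius $\varepsilon_0$. Write $Q_1=TR$, where $T$ has orthonormal columns and $\|R^{-1}\|=1/s$. If $YQ$ lies in a given ball of the cover, then $X_IT$ lies in a fixed ball of radius $\varepsilon_0/s$. Insert the factor $(2s\omega')^n\ge1$ and apply Lemma 6. Each ball contributes at most $Cs^n(\varepsilon_0/s)^n=C\varepsilon_0^n$. Summing over the balls proves the lemma. ∎

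## 4. The curve of kernels

The polynomial matrix $(A-z)_J$ has rank $N-k$ over $\mathbb C(z)$. By the Smith normal form, there is an $N\times N$ polynomial matrix $(P(z),P^\circ(z))$ with constant non-zero determinant, such that $P$ has $k$ columns and $(A-z)_JP(z)=0$. In particular, $P(z)$ has rank $k$ for every $z$. Set
$$
F(z)=\begin{pmatrix}P(z)\\ \sqrt N\,z\,P_I(z)\end{pmatrix},\qquad\Pi=F(F^*F)^{-1}F^*,\qquad D=\partial_z\Pi.
$$
Thus $\Pi$ is the orthogonal projection onto the range of $F$. These objects are smooth in $z$ and depend only on $X_J$. The last $k$ rows of $F$ are chosen so that
$$
YF(z)=\sqrt N\,(A-z)_IP(z). \tag{4.1}
$$
Differentiation gives $D=(1-\Pi)F'(F^*F)^{-1}F^*$, and then
$$
\Pi D=0,\qquad D\Pi=D,\qquad\Delta\Pi=4(DD^*-D^*D),\qquad\Delta\log\det F^*F=4|D|^2. \tag{4.2}
$$
Write $\mathbb B_s=\{|z-z_0|\le s\}$. Integrals in $z$ are with respect to Lebesgue measure unless stated otherwise. The area of the curve over $\mathbb B_{3r}$ is
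$$
\mathcal A=\int_{\mathbb B_{3r}}|D|^2.
$$
Finally, put $\tau(z)=|\operatorname{Im}\Pi(z)|$. This measures how far the range of $F$ is from being real.

### 4.1 The probability at one point

**Lemma 8.** Let $z\in\mathbb B_{2r}$ and $\varepsilon_0\le\varepsilon\le1/4$, and let $\omega$ be a weight. Then
$$
\mathbb E_I\big[\omega\,\mathbf 1(|Y\Pi(z)|\le2\varepsilon)\big]\le C\phi(z),\qquad
\phi(z)=\begin{cases}\varepsilon^{2k^2}&\text{in cases (a), (c)},\\ \varepsilon^{k^2}\min(1,\varepsilon/\tau(z))^2&\text{in case (b)}.\end{cases}
$$

*Proof.* In case (a), apply Lemma 7 to an orthonormal basis of the range of $\Pi$.

Let $\mathbb F=\mathbb R$. By Takagi's factorisation of complex symmetric matrices, the range of $\Pi$ has an orthonormal basis $f_1,\dots,f_k$ with $f_j^Tf_l=0$ for $j\ne l$ and $f_j^Tf_j\ge0$. The $2k$ vectors $\operatorname{Re}f_j,\operatorname{Im}f_j$ are then pairwise orthogonal. They lie in $L_I(z)\oplus\mathbb R^k$, and $|\operatorname{Re}f_j|^2\ge1/2$. Put $\tau_j=|\operatorname{Im}f_j|$.

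Since $Y$ is real, the event implies $|Y\operatorname{Re}f_j|\le2\varepsilon$ and $|Y\operatorname{Im}f_j|\le2\varepsilon$. Normalise the non-zero vectors and apply Lemma 7:
$$
\mathbb E_I\big[\omega\,\mathbf 1(|Y\Pi|\le2\varepsilon)\big]\le C\varepsilon^{k^2}\prod_{j=1}^k\min(1,\varepsilon/\tau_j)^k. \tag{4.3}
$$
As $\tau\le2k\max_j\tau_j$ and $k\ge2$, this proves case (b).

In case (c), let $v_j\ne0$ consist of the first $N$ coordinates of $f_j$. Taking imaginary parts in $(A-z)_Jv_j=0$ gives
$$
|\operatorname{Im}z|\,|(\operatorname{Re}v_j)_J|\le6K|\operatorname{Im}v_j|.
$$
Since $|\operatorname{Im}z|\ge1/K$ and $\operatorname{Re}v_j$ is spread, $|v_j|\le C\tau_j$. On the event we have $1\le|v_j|+|X_Iv_j|+1/2$. Hence $1\le C\tau_j\omega_j$, where $\omega_j=1+|X_Iv_j|/|v_j|$. Insert the factor $\prod_j(C\tau_j\omega_j)^k\ge1$ and apply (4.3) with the weight $\omega\prod_j\omega_j^k$. The result is $C\varepsilon^{2k^2}$. ∎

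### 4.2 One bad point forces a bad region

**Lemma 9.** If $|Y\Pi(z_*)|\le\varepsilon\le1/4$ for some $z_*\in\mathbb B_r$, then
$$
\varepsilon^2\le C\int_{\mathbb B_{2r}}\mathbf 1(|Y\Pi|\le2\varepsilon)\Big(|D|^2+|YD|^2+\frac{\varepsilon^2}{r^2}\Big).
$$

*Proof.* Let the columns of $F_*$ be an orthonormal basis of the range of $F(z_*)$. Define the rational functions
$$
G=F(F_*^*F)^{-1},\qquad Z=G-F_*,\qquad\Phi(z)=\Big(Z,\ YZ,\ \frac{\varepsilon(z-z_*)}r\Big).
$$
Then $\Phi(z_*)=0$. Since $F$ has full rank, $|Z|\to\infty$ at each zero of $\det(F_*^*F)$. The set $\Omega=\{|\Phi|<\varepsilon\}$ lies in $\mathbb B_{2r}$, and $\Phi$ embeds it properly in the open ball of radius $\varepsilon$. Lelong's inequality gives
$$
\pi\varepsilon^2\le\int_\Omega\big(|Z'|^2+|YZ'|^2+\varepsilon^2/r^2\big). \tag{4.4}
$$

We estimate the integrand on $\Omega$. From $F_*^*Z=0$ we get $G^*G=1+Z^*Z\ge1$ and $G^*Z'=Z^*Z'$. Therefore
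$$
|Y\Pi|\le|YG|\le2\varepsilon,\qquad|\Pi Z'|\le|G^*Z'|\le|Z'|/4.
$$
Differentiating $\Pi G=G$ gives $Z'=DG+\Pi Z'$. Since $\|G\|\le5/4$, it follows that
$$
|Z'|\le2|D|,\qquad|YZ'|\le|YDG|+|Y\Pi|\,|Z'|\le2|YD|+|D|.
$$
Substituting these bounds in (4.4) proves the lemma. ∎

### 4.3 The nearly real part of the curve

**Lemma 10.** For all $s>0$,
$$
\int_{\mathbb B_{2r}}\mathbf 1(\tau\le s)|D|^2\le Cs(1+\mathcal A).
$$

*Proof.* We may assume $s\le1/4$. Since $\operatorname{Im}\Pi=(\Pi-\Pi^T)/(2\mathrm i)$, we have $|\nabla\operatorname{Im}\Pi|=|D-D^T|$. By (4.2), $D^T\Pi^T=0$. So, where $\tau\le s$,
$$
|D-D^T|\ge|(D-D^T)\Pi|\ge|D|-|D^T(\Pi-\Pi^T)|\ge(1-2\tau)|D|\ge|D|/2.
$$

Let $f=(\tau^2+s^2)^{1/2}$. The function $y\mapsto(|y|^2+s^2)^{1/2}$ has gradient of norm at most one, and Hessian at least $s^2(|y|^2+s^2)^{-3/2}$. Also $|\Delta\Pi|\le8|D|^2$ by (4.2). The chain rule gives
$$
\Delta f+8|D|^2\ge\frac{s^2}{f^3}|\nabla\operatorname{Im}\Pi|^2\ge\frac{1}{12s}\mathbf 1(\tau\le s)|D|^2.
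$$
Integrate against a smooth cutoff $0\le\chi\le1$ that equals one on $\mathbb B_{2r}$, is supported in $\mathbb B_{3r}$, and satisfies $|\Delta\chi|\le Cr^{-2}$. Since $f\le\sqrt k+1$, we have $\int\chi\Delta f=\int f\Delta\chi\le C$, and the lemma follows. ∎

### 4.4 The area is controlled by the number of eigenvalues

**Lemma 11.** $\mathcal A\le C\big(1+\mathbb E_I\,\mathcal N(z_0,4r)\big)$.

*Proof.* Let $g(z)=\det(YF(z))$. Up to a permutation of rows, $(A-z)(P,P^\circ)$ is block triangular. By (4.1), $g$ therefore divides $\det(A-z)$. This holds for every complex choice of the rows $X_I$. Define
$$
\ell(z)=\log|g(z)|^2-\log\det F^*F.
$$
Let $0\le\chi\le1$ be a smooth cutoff that equals one on $\mathbb B_{3r}$, is supported in $\mathbb B_{4r}$, and satisfies $|\Delta\chi|\le Cr^{-2}$. Let $\mu$ be the uniform probability measure on $\mathbb B_{4r}$. By (4.2), for every realisation of $X_I$,
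$$
4\mathcal A\le4\pi\sum_{g(w)=0}\chi(w)-\int\ell\,\Delta\chi\le4\pi\,\mathcal N(z_0,4r)+C\int|\ell|\,d\mu, \tag{4.5}
$$
where zeros are counted with multiplicity. The left side does not depend on $X_I$, so it suffices to find one good realisation.

*Step 1: tails of $\ell$ at a point.* Fix $z\in\mathbb B_{4r}$. An orthonormal basis of the range of $F(z)$ can be written as $\binom{TR}{W}$. Here $T$ is as in Lemma 6, and $R,W$ are complex matrices with $R^*R+W^*W=1_k$. Then
$$
\ell(z)=\log|q(X_IT)|^2,\qquad q(\Xi)=\det(\Xi R-W).
$$
Since $\mathbb E_I|X_IT|^2\le C$, we get $\mathbb E_I\max(\ell(z),0)\le C$.

The matrix $\binom RW$ has rank $k$, so $\det(B_1R+B_2W)\ne0$ for generic complex $B_1,B_2$. Taking $\Xi=-B_2^{-1}B_1$ shows that $q$ is a non-zero polynomial. Hence it does not vanish identically on $\mathbb F^{k\times d}\cong\mathbb R^n$. The set of pairs $(R,W)$ is compact, so the coefficients of $q$ are bounded and $\max_{|\Xi|\le1}|q|\ge c$.

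Let $t\ge\varepsilon_0$ and $\lambda\ge1$. The $\varepsilon_0$-neighbourhood of the set $\{|\Xi|\le\lambda,\ |q|\le t\}$ lies in $\{|\Xi|\le2\lambda,\ |q|\le C\lambda^kt\}$. By the Remez inequality, the latter has volume at most $C\lambda^{n+1}t^{1/k}$. The former is therefore covered by at most $C\varepsilon_0^{-n}\lambda^{n+1}t^{1/k}$ balls of radius $\varepsilon_0$. Lemma 6 and Chebyshev's inequality give
$$
\mathbb P_I\big(|q(X_IT)|\le t\big)\le C\lambda^{n+1}t^{1/k}+C\lambda^{-2}.
$$
Taking $\lambda$ to be a small power of $1/t$ yields
$$
\mathbb P_I(\ell(z)<-y)\le Ce^{-cy}\qquad(0\le y\le\sqrt N). \tag{4.6}
$$

*Step 2: a deterministic bound.* The standard deviation of $\log|z-w|$ under $\mu$ is bounded by an absolute constant, uniformly in $w\in\mathbb C$. Hence the standard deviation of $\log|f|$ is at most $CN$ for every non-zero polynomial $f$ of degree at most $N$. This applies to $g$.

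It also applies to $\det(BF)$ whenever the last $k\times k$ block of $B\in\mathbb C^{k\times(N+k)}$ is invertible, since this polynomial is a constant multiple of $g$ for a suitable complex $X_I$. For a standard complex Gaussian $B$, unitary invariance gives
$$
\log\det F^*F=\mathbb E_B\log|\det(BF)|^2+\text{const}.
$$
By Minkowski's inequality,
$$
\Big\|\ell-\int\ell\,d\mu\Big\|_{L^2(\mu)}\le CN. \tag{4.7}
$$

*Step 3: choice of a realisation.* Let $\mathcal Z=\{z:\ell(z)<-\sqrt N\}$. By Step 1, Fubini's theorem and Markov's inequality, each of the following holds with probability at least $3/4$:
$$
\int_{\mathcal Z^c}|\ell|\,d\mu\le C,\qquad\mu(\mathcal Z)\le Ce^{-c\sqrt N},\qquad\mathcal N(z_0,4r)\le4\,\mathbb E_I\mathcal N(z_0,4r).
$$
Choose $X_I$ satisfying all three. By (4.7) and Cauchy–Schwarz,
$$
\int|\ell|\,d\mu\le C+\mu(\mathcal Z)\int|\ell|\,d\mu+CN\mu(\mathcal Z)^{1/2}.
$$
Hence $\int|\ell|\,d\mu\le C$ for large $N$, and (4.5) completes the proof. ∎

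## 5. Proof of Theorem 1

**Step 1: the conditional bound.** Fix $I$ and a realisation of $X_J$ in $\mathcal G_I$. Let $\varepsilon_0\le\varepsilon\le1/4$. At each $z$ we have $|YD|\le|D|\,\omega$ for some weight $\omega$. Take expectations in Lemma 9 and apply Lemma 8:
$$
\mathbb P_I\Big(\min_{\mathbb B_r}|Y\Pi|\le\varepsilon\Big)\le C\int_{\mathbb B_{2r}}\phi\,\big(\varepsilon^{-2}|D|^2+r^{-2}\big).
$$
In cases (a) and (c), this is at most $C\varepsilon^{2k^2-2}(1+\mathcal A)$. In case (b), Lemma 10 gives
$$
\int_{\mathbb B_{2r}}\min(1,\varepsilon/\tau)^2|D|^2=\int_\varepsilon^\infty\frac{2\varepsilon^2}{s^3}\Big(\int_{\mathbb B_{2r}}\mathbf 1(\tau\le s)|D|^2\Big)ds\le C\varepsilon(1+\mathcal A),
$$
so the bound is $C\varepsilon^{k^2-1}(1+\mathcal A)$.

Now apply Lemma 11. For $\varepsilon<\varepsilon_0$, use monotonicity in $\varepsilon$ and $\mathcal N\le N$. For $\varepsilon>1/4$, enlarge $C$. Integrating over $X_J$, we obtain for all $\varepsilon>0$
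$$
\mathbb P\Big(\mathcal G_I,\ \min_{\mathbb B_r}|Y\Pi|\le\varepsilon\Big)\le C\varepsilon^p\big(1+\mathbb E\,\mathcal N(z_0,4r)\big)+Ce^{-cN}. \tag{5.1}
$$

**Step 2: averaging over $I$.** This step follows [RV, Ng]. We may assume $\varepsilon\le1$. Let $\mathcal E$ be the event in Theorem 1, intersected with all the events $\mathcal G_I$ and with the event of Lemma 4 for $A^*$. By Lemma 4 and Proposition 5, this intersection removes probability at most $Ce^{-cN}$.

On $\mathcal E$ there are $z\in\mathbb B_r$ and $U\in\mathbb C^{N\times k}$ with orthonormal columns such that $\|U^*(A-z)\|\le\varepsilon/N$. Every unit vector $u$ in the range of $U$ satisfies $|h_z(A^*)u|\le6K/N$. Apply Lemma 4 to $u$, or in the real case to the longer of $\operatorname{Re}u$ and $\operatorname{Im}u$. It shows that $u$ has at least $\nu N$ coordinates of modulus at least $\nu/(2\sqrt N)$.

At most $\nu N/2$ rows of $U$ have norm above $\sqrt{2k/(\nu N)}$. We choose $k$ of the other rows successively. Given fewer than $k$ chosen rows, take a unit vector $\theta\in\mathbb C^k$ annihilated by all of them, and consider $u=U\theta$. This gives at least $\nu N/2$ choices for the next row, each at distance at least $\nu/(2\sqrt N)$ from the span of the earlier ones.

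Thus at least $cN^k$ sets $I$ satisfy $|\det U_I|\ge cN^{-k/2}$ and $\|U_I\|\le CN^{-1/2}$. For these sets, $\sigma_1(U_I)\ge cN^{-1/2}$. For such an $I$ and any $v\in\ker(A-z)_J$,
$$
U_I^*(A-z)_Iv=U^*(A-z)v,\qquad\text{so}\qquad\sqrt N\,|(A-z)_Iv|\le C\varepsilon|v|.
$$
By (4.1), $|Y\Pi(z)|\le C\varepsilon$ for the matrices $Y,\Pi$ associated with $I$. Therefore
$$
cN^k\,\mathbf 1_{\mathcal E}\le\sum_I\mathbf 1\Big(\mathcal G_I,\ \min_{\mathbb B_r}|Y\Pi|\le C\varepsilon\Big).
$$
Taking expectations and applying (5.1) proves Theorem 1. ∎

## 6. Proof of Theorem 3

We use three standard facts.

- **(G1)** For Ginibre matrices, the number $\mathcal N_{\mathbb F}$ of eigenvalues in $\mathbb F\cap\{|z|\le\rho/\sqrt N\}$ has mean bounded below and every moment bounded above, uniformly in $N$. This follows from the locally uniform convergence of the explicit correlation functions at the origin; see [BF].
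- **(G2)** For fixed $j,m$, the $j$-th smallest singular value of an $(N+m)\times N$ Gaussian matrix with entries of variance $O(1/N)$ is at most $L/N$ with probability at least $1/2$, for a suitable constant $L$. This follows from Szarek's estimates [Sz] and interlacing.
- **(G3)** Under a log-supermodular density, any two coordinatewise decreasing functions are positively correlated. This is the FKG inequality; see [Pr].

**The singular values at an eigenvalue.** Write $A=z+M$, where $z\in\mathbb F$ and $M=\sum_{j=1}^{N-1}s_ju_jv_j^*$ has rank $N-1$, with $0<s_1<\dots<s_{N-1}$. Let $u_0,v_0$ be unit left and right null vectors of $M$.

The normal space to the manifold of rank $N-1$ matrices at $M$ is $\mathbb Fu_0v_0^*$. So the map $(z,M)\mapsto A$ has Jacobian $|u_0^*v_0|^\beta$. In singular value coordinates, the volume element of this manifold is proportional to
$$
\prod_{i<j}(s_j^2-s_i^2)^\beta\prod_js_j^{3\beta-1}\,ds\,dU\,dV,
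$$
where $dU,dV$ are Haar measures on the two bases. This is the usual singular value Jacobian, in which the zero singular value contributes the factor $\prod_js_j^{2\beta}$.

The density of $A$ is proportional to $e^{-\beta N|A|^2/2}$. The area formula therefore gives
$$
\mathbb E\mathcal M=\int_{z\in\mathbb F,\ |z|\le\rho/\sqrt N}\pi_z(s_{k-1}\le\varepsilon/N)\,\varrho(z)\,dz. \tag{6.1}
$$
Here $\varrho$ is the intensity of eigenvalues in $\mathbb F$, and $\pi_z$ is the probability measure with density proportional to
$$
\Psi_z(s)\prod_{i<j}(s_j^2-s_i^2)^\beta\prod_js_j^{3\beta-1}e^{-\beta Ns_j^2/2},
$$
where
$$
\Psi_z(s)=\int|u_0^*v_0|^\beta\exp\Big(-\beta N\operatorname{Re}\Big(\bar z\sum_js_jv_j^*u_j\Big)\Big)\,dU\,dV.
$$
In particular,
$$
|\partial_{s_j}\log\Psi_z|\le\beta N|z|\le\beta\rho\sqrt N. \tag{6.2}
$$

**The typical scale.** Fix an integer $m\ge\rho^2/2$. Let $\pi$ be the probability measure on the ordered cone with density proportional to
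$$
\prod_{i<j}(s_j^2-s_i^2)^\beta\prod_js_j^{\beta(3+m)-1}e^{-\beta Ns_j^2/4}.
$$
This is the law of the singular values of an $(N+1+m)\times(N-1)$ Gaussian matrix with entries of variance $2/N$. It is log-supermodular, because the cone is a lattice and $\partial_{s_i}\partial_{s_j}\log(s_j^2-s_i^2)>0$. By (6.2),
$$
\partial_{s_j}\log\frac{d\pi_z}{d\pi}\le\beta\Big(\rho\sqrt N-\frac m{s_j}-\frac{Ns_j}2\Big)\le0.
$$
By (G3) and (G2), there is a constant $L\ge1$ such that
$$
\pi_z(s_{k-1}\le L/N)\ge\pi(s_{k-1}\le L/N)\ge\tfrac12.
$$

**Scaling.** On the set $\{s_{k-1}\le L/N\}$, multiply $s_1,\dots,s_{k-1}$ by $\lambda=\varepsilon/L$. This map is injective, preserves the ordering, and takes values in $\{s_{k-1}\le\varepsilon/N\}$.

The Gaussian factors do not decrease, and neither do the factors $s_j^2-s_i^2$ with $j\ge k$. By (6.2), $\Psi_z$ changes by a bounded factor. The remaining factors and the Jacobian together contribute
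$$
\lambda^{3\beta(k-1)+\beta(k-1)(k-2)}=\lambda^{\beta(k^2-1)}.
$$
Hence $\pi_z(s_{k-1}\le\varepsilon/N)\ge c\,\varepsilon^{\beta(k^2-1)}$. With (6.1) and (G1), this proves the bound on $\mathbb E\mathcal M$.

Finally, $\mathcal M\le\mathcal N_{\mathbb F}\mathbf 1(\mathcal M\ge1)$. By Hölder's inequality and (G1), $\mathbb E\mathcal M\le C_l\,\mathbb P(\mathcal M\ge1)^{1-1/l}$ for every $l>1$. Taking $l$ large proves the second bound. ∎

## References

- [Be] B. Berndtsson, *Zeros of analytic functions of several variables*, Ark. Mat. 16 (1978).
- [BF] S.-S. Byun, P. J. Forrester, *Progress on the Study of the Ginibre Ensembles*, Springer, 2025.
- [BG] Yu. Brudnyi, M. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR-Izv. 7 (1973).
- [Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
- [DY] S. Dubova, K. Yang, *Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries*, 2024.
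- [DYYY] S. Dubova, K. Yang, H.-T. Yau, J. Yin, *Gaussian statistics for left and right eigenvectors of complex non-Hermitian matrices*, arXiv:2403.19644.
- [EJ] L. Erdős, H. C. Ji, *Wegner estimate and upper bound on the eigenvalue condition number of non-Hermitian random matrices*, Comm. Pure Appl. Math. 77 (2024).
- [EK] A. Edelman, E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32 (1995).
- [Ge] S. Ge, *The eigenvalue spacing of IID random matrices and related least singular value results*, PhD thesis, UCLA, 2017.
- [La] R. Latała, *Some estimates of norms of random matrices*, Proc. Amer. Math. Soc. 133 (2005).
- [LO] K. Luh, S. O'Rourke, *Eigenvectors and controllability of non-Hermitian random matrices and directed graphs*, arXiv:2004.10543.
- [LTV] G. Livshyts, K. Tikhomirov, R. Vershynin, *The smallest singular value of inhomogeneous square random matrices*, Ann. Probab. 49 (2021).
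- [MO] A. Maltsev, M. Osman, *Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries*, arXiv:2310.11429.
- [Ng] H. H. Nguyen, *Random matrices: overcrowding estimates for the spectrum*, arXiv:1709.06682.
- [O1] M. Osman, *Least non-zero singular value and the distribution of eigenvectors of non-Hermitian random matrices*, arXiv:2404.01149.
- [O2] M. Osman, *Universality for diagonal eigenvector overlaps of non-Hermitian random matrices*, arXiv:2409.16144.
- [O3] M. Osman, *Bulk universality for real matrices with independent and identically distributed entries*, 2024.
- [Pr] C. J. Preston, *A generalization of the FKG inequalities*, Comm. Math. Phys. 36 (1974).
- [RV] M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).
- [Sz] S. Szarek, *Spaces with large distance to $\ell_\infty^n$ and random matrices*, Amer. J. Math. 112 (1990); *Condition numbers of random matrices*, J. Complexity 7 (1991).
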